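\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage[margin=2.6cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Of}{\Omega_f}
\newcommand{\Os}{\Omega_s}
\newcommand{\Gs}{\Gamma_s}
\newcommand{\pt}{\partial_t}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bW}{\mathbb{W}}
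\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}

\title[Plaque growth by elimination of the solid]{Short time existence for a quasi-stationary plaque growth model by elimination of the solid}
\author{Claude}
\date{Autonomous unpublished manuscript}

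\begin{abstract}
We give a short proof of the local well-posedness theorem of Abels and Liu for a Navier--Stokes fluid coupled to a growing, quasi-stationary hyperelastic wall and to diffusing cells. The implicit function theorem expresses the state of the wall through time integrals of the velocity and of the concentration. What remains is a linear parabolic problem whose coefficients depend on the past of the solution, and one contraction on a fixed time interval solves it. We also obtain a full time derivative of the displacement. The original hypotheses on the initial state of the wall need two corrections, and we show by examples that the theorem is false without them.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Model description}
This note concerns the model of plaque formation in an artery that was analysed by Abels and Liu in \cite{AL}. A bounded domain $\Omega\subset\R^3$ is divided into a fluid domain $\Of$ with $\overline{\Of}\subset\Omega$, a solid domain $\Os=\Omega\setminus\overline{\Of}$, and the interface $\Gamma=\partial\Of$. Both $\Gamma$ and $\Gs=\partial\Omega$ are of class $C^3$, and both move with the material.

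The blood is an incompressible Newtonian fluid with velocity $v$ and pressure $\pi_f$. The wall has displacement $u$ and pressure $\pi_s$. Its deformation gradient is the product $gF_e$ of a scalar growth factor $g$ and an elastic part $F_e$. Its inertia is neglected, so the stress $-\pi_s\I+DW(F_e)F_e^\top$ is in equilibrium at each instant. Monocytes, of concentration $c_f$, diffuse in the blood and cross the interface. In the wall they are macrophages, of concentration $c_s$, which turn into foam cells, of concentration $c_*$, and thereby increase $g$. The equations are listed in \eqref{eq:system}. The hypotheses on the stored energy are those of \cite{AL}.

\begin{assumption}\label{ass:W}
The function $W\in C^4(\R^{3\times3})$ satisfies $DW(\I)=0$ and, for some $C_0>0$ and all $R\in SO(3)$, $F\in\R^{3\times3}$,
\[
W(RF)=W(F),\qquad W(R)=0,\qquad W(F)\ge C_0\dist^2(F,SO(3)).
\]
\end{assumption}

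\begin{remark}\label{rem:tensor}
By an \emph{elasticity tensor} we mean a symmetric linear map of $\R^{3\times3}$ that vanishes on skew matrices and is positive definite on symmetric ones. The map $\sC:=D^2W(\I)$ is of this kind. Indeed, $\dist(\I+H,SO(3))=|\sym H|+O(|H|^2)$ gives $\sC H:H\ge2C_0|\sym H|^2$. For skew $H$, the identity $W(e^{tH})=0$ gives $\sC H:H=0$, and hence $\sC H=0$.
\end{remark}

\subsection{Previous work}
Strong solutions for a viscous fluid coupled to a three-dimensional elastic body were constructed by Coutand--Shkoller \cite{CS05,CS06}. The plaque model goes back to Yang--J\"ager--Neuss-Radu--Richter \cite{YJNR}. Abels--Liu solved it for a viscoelastic wall in \cite{AL1,AL2} and for a quasi-stationary wall in \cite{AL}. We reprove the main result of the last paper, \cite[Theorem 3.3]{AL}. All our references to \cite{AL} are to its arXiv version.

Solving nonlinear elastostatics by the implicit function theorem is classical, see Ciarlet \cite{Ci} and Valent \cite{Va}. The work closest to ours in method is that of Abels--Blawid--Dolzmann \cite{ABD}. For a compressible growing body without a fluid, they write the deformation as a function of the growth tensor in H\"older spaces, and arrive at an ordinary differential equation. We use the same idea for an incompressible wall coupled to parabolic equations. From \cite{AL} we keep the choice of Dirichlet data for the wall and traction data for the fluid. The Lagrangian treatment of the fluid follows Solonnikov \cite{So}.

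\subsection{Technical discussions}
In \cite{AL} all unknowns are iterated together, and the stress of the wall has only half a time derivative. That choice requires a weak $L^q$-theory for a stationary Stokes system, which is obtained from very weak solutions, an $\mathcal H^\infty$-calculus and complex interpolation. It also requires product estimates in vector-valued Bessel potential spaces, and a mollification in the proof of positivity. None of these steps occurs here, for two reasons.

First, the wall at time $t$ sees the other unknowns only through $\int_0^tv$ and $\int_0^tc_s$. It is a $C^2$ function of these integrals, so it has a full time derivative, as they do. Its traction is then a lower order term for the fluid.

Second, once these integrals and the reaction term are given, the remaining equations are linear. We solve them on the fixed interval $(0,1)$ and stop the integrals at time $T$, as one does for Volterra equations. Thus no constant in a fractional Sobolev space has to be followed as $T\to0$. The small factor comes from H\"older's inequality alone.

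Beyond textbook facts we use two linear results: maximal regularity for the generalized Stokes system, on which \cite{AL} also rests, and for a scalar parabolic equation. No result of \cite{AL,AL1,AL2} is used.

The theorem cannot be proved exactly as it is printed in \cite{AL}. The compatibility conditions there differ from those which the system imposes at $t=0$, and the initial growth factor is left arbitrary. We use the conditions that the system imposes, and we take the initial growth factor uniformly close to $1$. Without the first change existence fails, and without the second uniqueness fails. Remark \ref{rem:compare} gives the exact comparison.

\subsection{Structure of the paper}
Section \ref{sec:prelim} fixes the function spaces, and Section \ref{sec:main} states the system and the theorem. The linear problems are treated in Section \ref{sec:linear}. In Section \ref{sec:nonlinear} we eliminate the solid and prove the theorem. Appendix \ref{sec:examples} contains the two counterexamples.

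\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
Throughout, $5<q<\infty$. We write $(\nabla u)_{ij}=\partial_ju_i$ and $A:B=\tr(A^\top B)$, and take the divergence of a matrix by rows. Pointwise norms are Euclidean, $\norm{z}_{W^1_q}=\norm{z}_{L^q}+\sum_j\norm{\partial_jz}_{L^q}$, and the range of a function is usually omitted from the name of its space. The unit normal $n$ points into $\Os$ on $\Gamma$ and out of $\Omega$ on $\Gs$. A function $c$ on $\Omega\setminus\Gamma$ has restrictions $c_f,c_s$ and jump $\jump{c}=c_s-c_f$ on $\Gamma$. We put
\[
V=\{\phi\in W^1_2(\Os)^3:\ \phi|_\Gamma=0\}.
\]

\subsection{Function spaces and properties}\label{sec:spaces}
For a bounded $C^3$ domain $G\subset\R^3$ and a union $\Sigma$ of components of $\partial G$, let
\begin{align*}
\bE_T(G)&=W^1_q(0,T;L^q(G))\cap L^q(0,T;W^2_q(G)),\\
\bH_T(G)&=H^{1/2}_q(0,T;L^q(G))\cap L^q(0,T;W^1_q(G)),\\
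\bG_T(\Sigma)&=W^{1/2-1/(2q)}_q(0,T;L^q(\Sigma))\cap L^q(0,T;W^{1-1/q}_q(\Sigma)),\\
\bP_T(G,\Sigma)&=\{p\in L^q(0,T;W^1_q(G)):\ p|_\Sigma\in\bG_T(\Sigma)\}.
\end{align*}
Spaces over $\Omega\setminus\Gamma$ are products of the spaces over $\Of$ and $\Os$. The index $T$ is dropped when $T=1$, and a left index $0$ means that the trace at $t=0$ vanishes. We need the following standard facts, see \cite{MS} or \cite[Chapters 3 and 6]{PS}.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The spaces $\bE_T$, $\bH_T$, $\bG_T$ embed into the continuous functions on $[0,T]$ with values in $W^{2-2/q}_q(G)$, $W^{1-2/q}_q(G)$, $W^{1-3/q}_q(\Sigma)$, respectively. The traces at $t=0$ are onto these spaces.
\item\label{F2} The gradient $\bE_T\to\bH_T$ and the boundary trace $\bH_T\to\bG_T$ are bounded.
\end{enumerate}
Since $q>5$, the spaces $\bH_T$ and $\bG_T$ embed into $C([0,T]\times\overline G)$ and $C([0,T]\times\Sigma)$. The product rule for differences then shows that $\bG_T$ is a Banach algebra. The embedding of $\bE_T$ into $L^q(0,T;C^1(\overline G))$ is compact by the Aubin--Lions lemma. So is the embedding into $\bH_T$, because $\norm{c}_{\bH_T}^2\le C\norm{c}_{L^q}\norm{c}_{\bE_T}$.

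\begin{lemma}\label{lem:comp}
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $O\subset\R^N$ be open and $f\in C^{k+1}(O)$. Then $z\mapsto f(z)$ is a $C^k$ map from $\{z\in W^1_q(G):z(\overline G)\subset O\}$ to $W^1_q(G)$.
\item Let $U$ be an open ball in a Banach space, and let $\Theta$ be a $C^2$ map from $U$ to a Banach space, with $D\Theta$ and $D^2\Theta$ bounded. Then $\eta\mapsto\Theta\circ\eta$ is Lipschitz for the $C^{1/2}([0,1])$ norms on every $C^{1/2}$-bounded set of paths in $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The case $k=0$ follows from $\partial_jf(z)=Df(z)\partial_jz$ and $W^1_q\hookrightarrow C(\overline G)$. For $k\ge1$ apply this case to $Df$. As $W^1_q$ is an algebra,
\[
f(z+h)-f(z)-Df(z)h=\int_0^1\big(Df(z+sh)-Df(z)\big)\dd s\;h=o(\norm{h}_{W^1_q}).
\]
So the derivative is multiplication by $Df(z)$, and induction applies.

(b) We have $\Theta(\eta)-\Theta(\tilde\eta)=\int_0^1D\Theta(s\eta+(1-s)\tilde\eta)\dd s\,(\eta-\tilde\eta)$. The integral is bounded in $C^{1/2}$, because $D\Theta$ is bounded and Lipschitz.
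\end{proof}

\section{Reformulation and main result}\label{sec:main}

\subsection{System in Lagrangian coordinates}
Let $\rho_f,\rho_s,\nu,D_f,D_s,\beta,\gamma>0$ and $\zeta\ge0$ be constants, and put $\alpha=\gamma\beta/\rho_s$. The deformation gradients, diffusion matrices and Piola--Kirchhoff stresses are
\begin{gather*}
F_f=\I+\int_0^t\nabla v\dd\tau,\qquad F_s=\I+\nabla u,\qquad a_i=D_iF_i^{-1}F_i^{-\top}\quad(i=f,s),\\
P_f=\big(-\pi_f\I+\nu(\nabla vF_f^{-1}+F_f^{-\top}\nabla v^\top)\big)F_f^{-\top},\qquad
P_s=-g^3\pi_sF_s^{-\top}+g^2DW(F_s/g).
\end{gather*}
As in \cite[Section 3.1]{AL}, the volume factors are $1$ in the fluid and $g^3$ in the solid. The system \cite[(3.5)]{AL} reads, for $0<t<T$,
\begin{subequations}\label{eq:system}
\begin{alignat}{2}
\rho_f\pt v-\Div P_f=0,\qquad F_f^{-\top}:\nabla v&=0&\quad&\text{in }\Of,\label{eq:fluid}\\
\Div P_s=0,\qquad F_s^{-\top}:\nabla u&=\alpha\textstyle\int_0^tc_s\dd\tau&&\text{in }\Os,\label{eq:solid}\\
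u=u^0+\textstyle\int_0^tv\dd\tau,\qquad P_fn&=P_sn&&\text{on }\Gamma,\label{eq:interface}\\
\pt c_f-\Div(a_f\nabla c_f)&=0&&\text{in }\Of,\\
\pt c_s-g^{-3}\Div(g^3a_s\nabla c_s)+\beta c_s+\alpha c_s^2&=0&&\text{in }\Os,\\
a_f\nabla c_f\cdot n=a_s\nabla c_s\cdot n&=\zeta\jump{c}&&\text{on }\Gamma,\\
P_sn=0,\qquad a_s\nabla c_s\cdot n&=0&&\text{on }\Gs,\label{eq:outer}\\
\pt c_*=\beta c_s-\alpha c_sc_*,\qquad \pt g&=\tfrac\alpha3c_sg&&\text{in }\Os,\label{eq:ode}\\
(v,u,c,c_*,g)|_{t=0}&=(v^0,u^0,c^0,c_*^0,g^0).
\end{alignat}
\end{subequations}
The first equation in \eqref{eq:interface} is the continuity of the velocity, integrated in time.

\subsection{Compatibility conditions and well-posedness}
The solution space $Y_T$ of \cite{AL} consists of all $(v,u,\pi_f,\pi_s,c,c_*,g)$ with
\begin{gather*}
v\in\bE_T(\Of),\qquad u\in H^{1/2}_q(0,T;W^1_q(\Os))\cap L^q(0,T;W^2_q(\Os)),\qquad\pi_f\in\bP_T(\Of,\Gamma),\\
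\pi_s\in\bH_T(\Os),\qquad c\in\bE_T(\Omega\setminus\Gamma),\qquad c_*,g\in W^1_q(0,T;W^1_q(\Os)).
\end{gather*}
The data also lie in the spaces used there:
\begin{equation}\label{eq:data}
\begin{gathered}
v^0\in W^{2-2/q}_q(\Of),\qquad c^0\in W^{2-2/q}_q(\Omega\setminus\Gamma),\qquad c_*^0,g^0\in W^1_q(\Os),\\
u^0\in W^{2-2/q}_q(\Os),\qquad\pi_s^0\in W^{1-2/q}_q(\Os),\qquad\pi_f^0\in W^{1-3/q}_q(\Gamma).
\end{gathered}
\end{equation}
Let $F_i^0,a_i^0,P_i^0$ be formed from the data, with $F_f^0=\I$. The compatibility conditions say that \eqref{eq:system} holds at $t=0$:
\begin{subequations}\label{eq:comp}
\begin{gather}
\int_{\Os}P_s^0:\nabla\phi=0\ \ (\phi\in V),\qquad(F_s^0)^{-\top}:\nabla u^0=0,\qquad u^0|_\Gamma\in W^{2-1/q}_q(\Gamma),\label{eq:comp-s}\\
\Div v^0=0\ \text{ in }\Of,\qquad P_f^0n=P_s^0n\ \text{ on }\Gamma,\label{eq:comp-f}\\
a_f^0\nabla c_f^0\cdot n=a_s^0\nabla c_s^0\cdot n=\zeta\jump{c^0}\ \text{ on }\Gamma,\qquad a_s^0\nabla c_s^0\cdot n=0\ \text{ on }\Gs.\label{eq:comp-c}
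\end{gather}
\end{subequations}

\begin{theorem}\label{thm:main}
Let $5<q<\infty$ and let Assumption \ref{ass:W} hold. There is $\kappa>0$, depending only on $q$, $W$ and the domains, with the following property. Suppose that the data \eqref{eq:data} satisfy \eqref{eq:comp} and
\begin{equation}\label{eq:small}
\norm{(\nabla u^0,\pi_s^0)}_{L^\infty(\Os)}\le\kappa,\qquad\norm{g^0-1}_{L^\infty(\Os)}\le\kappa.
\end{equation}
Then there is $T_0=T_0(v^0,c^0,g^0,u^0|_\Gamma)>0$ such that \eqref{eq:system} has exactly one solution in $Y_T$ for each $0<T\le T_0$. This solution satisfies $g>0$ and
\begin{equation}\label{eq:extra}
(u,\pi_s)\in W^1_q\big(0,T;W^2_q(\Os)\times W^1_q(\Os)\big).
\end{equation}
If $c^0,c_*^0\ge0$, then $c,c_*\ge0$.
\end{theorem}

\begin{remark}[Comparison with {\cite[Theorem 3.3]{AL}}]\label{rem:compare}\
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item The compatibility conditions in \cite{AL} have $DW(F_s^0)-\pi_s^0\I$, $\Div u^0$ and $D_s\I$ in place of $P_s^0$, $(F_s^0)^{-\top}:\nabla u^0$ and $a_s^0$. They do not guarantee existence (Example \ref{ex:exist}). Nothing is lost by imposing \eqref{eq:comp}, since it holds whenever some solution in $Y_T$ attains the data \eqref{eq:data}. To see this, let $t\to0$ in \eqref{eq:system}, using that $\nabla v,\nabla u,\pi_f|_\Gamma,\pi_s,c,\nabla c,g$ are continuous. The regularity of $u^0|_\Gamma$ follows from \eqref{eq:interface} at any time at which $u(t)\in W^2_q$.
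\item No bound on $g^0-1$ is stated in \cite{AL}, although the proof there treats the term $(1-(g^0)^2)DW(F_s)$ as a small perturbation. Such a bound cannot be omitted (Example \ref{ex:unique}).
\item In \cite[(3.9f)]{AL} the kinematic condition is $u=\int_0^tv$ on $\Gamma$, which is the case $u^0|_\Gamma=0$ of \eqref{eq:interface}. Our $T_0$ then depends only on $v^0,c^0,g^0$. In this case the conditions \cite[(3.7), (3.8)]{AL} force $u^0=0$ and $\pi_s^0=0$, as one sees by testing with $u^0$ and using Korn's inequality. If also $g^0=1$, the hypotheses of \cite{AL} imply ours as they stand.
\item In other respects Theorem \ref{thm:main} is stronger. It does not require $v^0|_\Gamma=0$, it needs smallness in $L^\infty$ rather than in $W^{1-2/q}_q$, and it gives \eqref{eq:extra}.
\end{enumerate}
\end{remark}

\subsection{Linearization}\label{sec:lin}
Put
\begin{equation}\label{eq:memory}
\xi=\int_0^tv\dd\tau,\qquad\theta=\alpha\int_0^tc_s\dd\tau.
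\end{equation}
The linear equations \eqref{eq:ode} have the unique solution
\begin{equation}\label{eq:explicit}
g=g_\theta:=g^0e^{\theta/3},\qquad c_*=e^{-\theta}c_*^0+\frac\beta\alpha(1-e^{-\theta}).
\end{equation}

In the fluid let $A=\cof(\I+\nabla\xi)$. Since $\pt\det F_f=A:\nabla v$, each of the constraints $F_f^{-\top}:\nabla v=0$ and $A:\nabla v=0$ implies $\det F_f=1$ and $A=F_f^{-\top}$. We therefore get an equivalent system if we use the second constraint and replace $a_f$ and $P_f$ by
\begin{equation}\label{eq:cof}
a_f=D_fA^\top A,\qquad S_A(v,\pi_f)=\big(-\pi_f\I+\nu(\nabla vA^\top+A\nabla v^\top)\big)A.
\end{equation}

In the solid we combine the stress and the constraint into one function. For $z=(H,p)\in Z:=\R^{3\times3}\times\R$ with $F=\I+H$ invertible, and for $g>0$, let
\[
\sM(z,g)=\big(-g^3pF^{-\top}+g^2DW(F/g),\ F^{-\top}:H\big)\in Z.
\]
This function is of class $C^3$ and affine in $p$. We split it as
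\begin{equation}\label{eq:split}
\sM(z,g)=\sM_0z+\sN(z,g),\qquad\sM_0z=(\sC H-p\I,\ \tr H),\qquad\partial_z\sN(0,1)=0.
\end{equation}

\section{Analysis of the linear systems}\label{sec:linear}

\subsection{Nonstationary Stokes equation}
Let $G$ be a bounded $C^3$ domain with outer normal $n$, whose boundary is the disjoint union of closed sets $\Sigma_0$ and $\Sigma_1\ne\emptyset$. Let $W^{-1}_{q,\Sigma_1}(G)$ be the dual of $\{\phi\in W^1_{q'}(G):\phi|_{\Sigma_1}=0\}$, where $1/q+1/q'=1$, and put
\[
\bD(G,\Sigma_1)=L^q(0,1;W^1_q(G))\cap W^1_q(0,1;W^{-1}_{q,\Sigma_1}(G)).
\]
The following is a special case of Bothe--Pr\"uss \cite[Theorem 4.1]{BP}, see also \cite[Theorem 7.3.1]{PS}.

\begin{theorem}\label{thm:stokes}
Let $\rho>0$ and let $\mathsf A$ be an elasticity tensor. For $f\in L^q((0,1)\times G)$, $k\in{}_0\bD(G,\Sigma_1)$ and $h\in{}_0\bG(\Sigma_1)$, the problem
\[
\rho\pt v-\Div(\mathsf A\nabla v-p\I)=f,\quad\Div v=k,\quad v|_{\Sigma_0}=0,\quad(\mathsf A\nabla v-p\I)n|_{\Sigma_1}=h
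\]
has a unique solution $(v,p)\in{}_0\bE(G)\times\bP(G,\Sigma_1)$, which depends continuously on $(f,k,h)$.
\end{theorem}

Elasticity tensors are strongly normally elliptic, as \cite{BP} requires. Indeed, for orthonormal $e,e'\in\R^3$ and $x,y\in\mathbb C^3$, the matrix $x\otimes e+y\otimes e'$ is skew only if $(x,y)$ is a multiple of $(e',-e)$, and then $x\cdot\bar y=0$. Note also that the boundary condition gives $p|_{\Sigma_1}=0$ at $t=0$.

\subsection{Stationary Stokes equation with mixed boundary conditions}
We identify a pair $(u,p)\in V\times L^2(\Os)$ with $z=(\nabla u,p)$. These $z$ form a closed subspace $\cX_0$ of $L^2(\Os;Z)$. Let $\cX_1=\cX_0\cap W^1_q(\Os;Z)$, with the norm of $W^1_q$. Let $\cY_0=V'\times L^2(\Os)$, and let $\cY_1$ consist of those $(\ell,k)\in\cY_0$ for which $k\in W^1_q(\Os)$ and
\[
\ell(\phi)=\int_{\Os}f\cdot\phi+\int_{\Gs}h\cdot\phi\quad\text{with } f\in L^q(\Os),\ h\in W^{1-1/q}_q(\Gs).
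\]
We give $\cY_1$ the norm of $(f,k,h)$. Define
\[
\cB(S,k)=\Big(\phi\mapsto\int_{\Os}S:\nabla\phi,\ \ k\Big),\qquad\Lambda=\cB\sM_0.
\]
The operator $\cB$ is bounded from $L^2(\Os;Z)$ to $\cY_0$. It is also bounded from $W^1_q(\Os;Z)$ to $\cY_1$, with $f=-\Div S$ and $h=Sn$.

\begin{lemma}\label{lem:stat}
$\Lambda:\cX_j\to\cY_j$ is an isomorphism for $j=0,1$.
\end{lemma}

\begin{proof}
Put $\cJ u=(\phi\mapsto\int_{\Os}u\cdot\phi,\,0)$ and $\Lambda_\lambda z=\Lambda z+\lambda\cJ u$ for $\lambda\ge0$. The form $\int(\sC\nabla u:\nabla\phi+\lambda u\cdot\phi)$ is coercive on $V$, by Remark \ref{rem:tensor} and Korn's inequality. The map $\Div:V\to L^2(\Os)$ is onto: its range contains all functions of mean zero, and $V$ contains a field with nonzero flux through $\Gs$. By the saddle point theorem \cite{Br}, $\Lambda_\lambda:\cX_0\to\cY_0$ is an isomorphism for every $\lambda\ge0$.

For $j=1$ we use a truncated Laplace transform, following Dore \cite{Do}. Let $y\in\cY_1$ be given by $(f,k,h)$. Let $(v,p)$ be the solution in Theorem \ref{thm:stokes} for $G=\Os$, $\Sigma_0=\Gamma$, $\rho=1$, $\mathsf A=\sC$ and the data $(tf,tk,th)$. Then $z=\int_0^1e^{-\lambda t}(\nabla v,p)\dd t$ lies in $\cX_1$, and integration by parts in $t$ gives
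\[
\Lambda_\lambda z=\mu_\lambda y-e^{-\lambda}\cJ v(1),\qquad\mu_\lambda=\int_0^1te^{-\lambda t}\dd t.
\]
The operator $y\mapsto\cJ v(1)$ is bounded on $\cY_1$ and independent of $\lambda$, while $e^{-\lambda}/\mu_\lambda\to0$ as $\lambda\to\infty$. For large $\lambda$ the right-hand side is thus an invertible function of $y$. So $\Lambda_\lambda:\cX_1\to\cY_1$ is onto, and hence an isomorphism. The operator $\Lambda$ is an injective compact perturbation of it, and the Fredholm alternative applies.
\end{proof}

From now on we fix $\eps>0$ such that $\Lambda^{-1}\cB$ has norm at most $1/(4\eps)$, both from $L^2$ to $\cX_0$ and from $W^1_q$ to $\cX_1$. The next lemma is the familiar principle of contraction in a low norm and boundedness in a high norm.

\begin{lemma}\label{lem:pert}
Let $N:\cX_0\to L^2(\Os;Z)$ be Lipschitz with constant $\eps$, and suppose that for some $C$
\[
\norm{N(z)}_{W^1_q}\le2\eps\norm{z}_{W^1_q}+C(1+\norm{z}_{L^2})\qquad(z\in\cX_1).
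\]
Then for each $y\in\cY_1$ the equation $\Lambda z+\cB N(z)=y$ has exactly one solution in $\cX_0$, and this solution lies in $\cX_1$.
\end{lemma}

\begin{proof}
The map $z\mapsto\Lambda^{-1}(y-\cB N(z))$ is a contraction of $\cX_0$. Its iterates $z_j$, starting from $0$, lie in $\cX_1$ and converge in $L^2$. Hence $\norm{z_{j+1}}_{W^1_q}\le\frac12\norm{z_j}_{W^1_q}+C'$ with $C'$ independent of $j$. They are therefore bounded in $W^1_q$, and their limit lies in $\cX_1$ by weak compactness.
\end{proof}

\subsection{Heat equations with transmission conditions}
For a matrix field $a$ and a vector field $b$ on $\Omega\setminus\Gamma$, define
\begin{multline*}
\cT_{a,b}c=\big(\pt c-\Div(a\nabla c)-b\cdot\nabla c,\ \ a_f\nabla c_f\cdot n|_\Gamma-\zeta\jump{c},\\
a_s\nabla c_s\cdot n|_\Gamma-\zeta\jump{c},\ \ a_s\nabla c_s\cdot n|_{\Gs}\big).
\end{multline*}
Its target space is $\bF_c=L^q((0,1)\times\Omega)\times\bG(\Gamma)^2\times\bG(\Gs)$. In such a product, the left index $0$ applies to the factors that have a time trace. Stampacchia's truncation gives both uniqueness and positivity.

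\begin{lemma}\label{lem:pos}
Let $a\in L^\infty(0,T;W^1_q(\Omega\setminus\Gamma))$ be uniformly positive definite, let $b\in L^\infty(0,T;L^q(\Omega))$, and let $d$ be a bounded function. If $c\in\bE_T(\Omega\setminus\Gamma)$ satisfies $\cT_{a,b}c=(-dc,0,0,0)$ and $c(0)\ge0$, then $c\ge0$.
\end{lemma}

\begin{proof}
Testing with $\phi=\min(c,0)$ gives
\[
\frac12\frac{\mathrm d}{\mathrm dt}\norm{\phi}_{L^2}^2+\int_{\Omega\setminus\Gamma}a\nabla\phi\cdot\nabla\phi+\zeta\int_\Gamma\jump{c}\jump{\phi}=\int_{\Omega\setminus\Gamma}(\phi\,b\cdot\nabla\phi-d\phi^2).
\]
The interface term is nonnegative, since $\phi$ is a nondecreasing function of $c$. The exponent $\sigma=2q/(q-2)$ is less than $6$. So H\"older's inequality and Ehrling's lemma give, for every $\delta>0$,
\[
\int|\phi\,b\cdot\nabla\phi|\le\norm{b}_{L^q}\norm{\nabla\phi}_{L^2}\norm{\phi}_{L^\sigma}\le\delta\norm{\nabla\phi}_{L^2}^2+C_\delta\norm{\phi}_{L^2}^2.
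\]
As $\phi(0)=0$, Gronwall's inequality yields $\phi=0$.
\end{proof}

\begin{proposition}\label{prop:heat}
Let $a\in W^1_q(\Omega\setminus\Gamma)$ be symmetric and uniformly positive definite, and let $b\in L^q(\Omega)$. Then $\cT_{a,b}:{}_0\bE(\Omega\setminus\Gamma)\to{}_0\bF_c$ is an isomorphism.
\end{proposition}

\begin{proof}
Let $G=\Of$ or $G=\Os$. Then $a$ is continuous on $\overline G$ and $an\in W^{1-1/q}_q(\partial G)$, with $q>5$. For such coefficients, maximal regularity for the conormal problem (Denk--Hieber--Pr\"uss \cite[Theorem 2.1]{DHP}, see also \cite[Theorem 6.3.2]{PS}) states that
\[
{}_0\bE(G)\to L^q((0,1)\times G)\times{}_0\bG(\partial G),\qquad c\mapsto(\pt c-a:\nabla^2c,\ a\nabla c\cdot n)
\]
is an isomorphism. The remaining terms of $\cT_{a,b}$ are $(\Div a+b)\cdot\nabla c$ and $\zeta\jump{c}$. They are compact operators, by the two compact embeddings in Section \ref{sec:spaces} and by \ref{F2}. Finally, $\cT_{a,b}$ is injective by Lemma \ref{lem:pos}, applied to $c$ and $-c$. The Fredholm alternative completes the proof.
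\end{proof}

\section{Nonlinear well-posedness}\label{sec:nonlinear}
By \eqref{eq:split} we can fix $\kappa\in(0,\frac14)$ such that, in the operator norm,
\begin{equation}\label{eq:kappa}
|\partial_z\sN(z,g)|\le\eps\qquad\text{for }|z|\le2\kappa,\ |g-1|\le2\kappa.
\end{equation}
This is the constant of Theorem \ref{thm:main}. We fix data as in that theorem.

\subsection{Elimination of the solid}
In this subsection there is no time variable. For $\eta=(\xi,\theta)$ in $X:=W^2_q(\Of)^3\times W^1_q(\Os)$, consider the problem
\begin{equation}\label{eq:wall}
\cB\sM\big((\nabla u,p),g_\theta\big)=(0,\theta),\qquad u=u^0+\xi\ \text{ on }\Gamma.
\end{equation}
It is the weak form of \eqref{eq:solid} together with the first equations in \eqref{eq:interface} and \eqref{eq:outer}. Call a solution $(u,p)\in W^1_2\times L^2$ \emph{small} if $|(\nabla u,p)|\le2\kappa$ almost everywhere. By \eqref{eq:comp-s} and \eqref{eq:small}, the pair $(u^0,\pi_s^0)$ is a small solution for $\eta=0$.

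\begin{proposition}\label{prop:wall}
There are an open ball $U\subset X$ centred at $0$ and a $C^2$ map $\Phi:U\to W^2_q(\Os)\times W^1_q(\Os)$, with $\Phi(0)=(u^0,\pi_s^0)$, such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item for $\eta\in U$, the pair $(u,p)=\Phi(\eta)$ is the only small solution of \eqref{eq:wall}, and it satisfies $|(\nabla u,p)|\le\frac32\kappa$;
\item if $p\in L^2(\Os)$ and $(u^0,p)$ solves \eqref{eq:wall} for $\eta=0$, then $p=\pi_s^0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $U$ so small that $|g_\theta-1|\le2\kappa$ on it. Let $E:W^{2-1/q}_q(\Gamma)\to W^2_q(\Os)$ be a bounded extension operator, and put $e_\xi=(\nabla E(u^0|_\Gamma+\xi|_\Gamma),0)\in W^1_q(\Os;Z)$. With $(\nabla u,p)=e_\xi+z$ and $z\in\cX_0$, problem \eqref{eq:wall} becomes
\begin{equation}\label{eq:wall2}
\Lambda z+\cB\sN(e_\xi+z,g_\theta)=(0,\theta)-\cB\sM_0e_\xi,
\end{equation}
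and the right-hand side lies in $\cY_1$.

\emph{Uniqueness and regularity.} Let $\Pi$ be the nearest point projection of $Z$ onto the ball $\{|z|\le2\kappa\}$, and put $N(z)=\sN(\Pi(e_\xi+z),g_\theta)$. As $\Pi$ is $1$-Lipschitz, \eqref{eq:kappa} shows that $N$ is $\eps$-Lipschitz in $L^2$ and that, for $z\in\cX_1$,
\[
|N(z)|\le C,\qquad|\partial_jN(z)|\le\eps|\partial_jz|+\eps|\partial_je_\xi|+C|\partial_jg_\theta|.
\]
So Lemma \ref{lem:pert} applies to $N$. The projection does not affect small solutions. Hence there is at most one small solution, and it lies in $W^2_q\times W^1_q$. In particular $(u^0,\pi_s^0)\in W^2_q\times W^1_q$.

\emph{Existence.} By Lemma \ref{lem:comp}(a), both sides of \eqref{eq:wall2} are $C^2$ functions of $(z,\eta)\in\cX_1\times X$ near the initial state, with values in $\cY_1$. The derivative in $z$ at that state is $z\mapsto\Lambda z+\cB(Qz)$, where $Q=\partial_z\sN((\nabla u^0,\pi_s^0),g^0)$. We have $Q\in W^1_q$ and $|Q|\le\eps$, so Ehrling's lemma gives
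\[
\norm{Qz}_{W^1_q}\le\eps\norm{z}_{W^1_q}+C\norm{z}_{L^\infty}\le2\eps\norm{z}_{W^1_q}+C'\norm{z}_{L^2}.
\]
By Lemma \ref{lem:pert} with $N(z)=Qz$, the derivative is an isomorphism $\cX_1\to\cY_1$ and is injective on $\cX_0$. The implicit function theorem now provides $\Phi$. By \eqref{eq:small} and continuity, the bound in (a) holds once $U$ is small enough.

In (b), the difference $z=(0,p-\pi_s^0)\in\cX_0$ satisfies $\Lambda z+\cB(Qz)=0$, because $\sM$ is affine in $p$. Hence $z=0$.
\end{proof}

Inserting $(u,\pi_s)=\Phi(\eta)$ and $g=g_\theta$, and using \eqref{eq:cof}, we regard
\begin{equation}\label{eq:coeff}
A,\ a_f\in W^1_q(\Of),\qquad a_s,\ P_s\in W^1_q(\Os),\qquad b_s:=3a_s\nabla g/g\in L^q(\Os)
\end{equation}
as functions of $\eta\in U$, and we set $b_f=0$. These functions are of class $C^2$ by Lemma \ref{lem:comp}(a). We shrink $U$ so that they and $\Phi$ have bounded first and second derivatives.

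\subsection{Lipschitz estimates}
The remaining unknown is $w=(v,\pi_f,c)$. On the time interval $(0,1)$ we use the spaces
\begin{align*}
\bW&=\bE(\Of)\times\bP(\Of,\Gamma)\times\bE(\Omega\setminus\Gamma),\\
\bF&=L^q((0,1)\times\Of)\times\bD(\Of,\Gamma)\times\bG(\Gamma)\times\bF_c.
\end{align*}
We write $w(0)=(v,\pi_f|_\Gamma,c)|_{t=0}$ and $w^0=(v^0,\pi_f^0,c^0)$, and ${}_0\bW$ is defined by $w(0)=0$. A \emph{history} is a triple $m=(\xi,\theta,r)$ with $(\xi,\theta)|_{t=0}=0$ and finite norm
\[
\norm{m}_{\bK}=\norm{(\xi,\theta)}_{C^{1/2}([0,1];X)}+\norm{\pt\nabla\xi}_{L^q((0,1)\times\Of)}+\norm{r}_{L^q((0,1)\times\Os)}.
\]
The function $r$ stands for the reaction term and is extended by zero to $\Of$. Histories form a Banach space $\bK$. Let $K_\delta$ be its closed ball of radius $\delta$ about $0$, where $\delta$ is less than the radius of $U$. For $m\in K_\delta$ we evaluate \eqref{eq:coeff} along the path $(\xi,\theta)$ and put
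\begin{align*}
\cL(m)w&=\big(\rho_f\pt v-\Div S_A(v,\pi_f),\ \ A:\nabla v,\ \ S_A(v,\pi_f)n|_\Gamma,\ \ \cT_{a,b}c\big),\\
\cF(m)&=\big(0,\ 0,\ P_sn|_\Gamma,\ (-r,0,0,0)\big).
\end{align*}
If \eqref{eq:memory} holds and $r=\beta c_s+\alpha c_s^2$, then the equations of \eqref{eq:system} that are not accounted for by \eqref{eq:explicit} and \eqref{eq:wall} read
\begin{equation}\label{eq:reduced}
\cL(m)w=\cF(m),\qquad w(0)=w^0.
\end{equation}
For given $m$, this is a linear problem.

\begin{proposition}\label{prop:S}
If $\delta$ is small enough, then \eqref{eq:reduced} has a solution $\cS(m)\in\bW$ for each $m\in K_\delta$, and $\cS:K_\delta\to\bW$ is Lipschitz. Every $w\in\bW$ that satisfies \eqref{eq:reduced} on an interval $(0,t)$ equals $\cS(m)$ on that interval.
\end{proposition}

\begin{proof}
\emph{Step 1: $\cL$ and $\cF$ are Lipschitz.} Here $\cL(m)$ is measured as an operator from $\bW$ to $\bF$, and $\cF(m)$ in $\bF$. By Lemma \ref{lem:comp}(b), the coefficients $A,a,P_s$ are Lipschitz functions of $m$ with values in the algebra $C^{1/2}([0,1];W^1_q)$, and $b$ is Lipschitz with values in $C([0,1];L^q)$. This algebra multiplies $L^q(0,1;W^1_q)$, and $\nabla c$ is bounded. That settles all interior terms except the time derivative of $A:\nabla v$. The traces of the algebra lie in $\bG$, since $\frac12>\frac12-\frac1{2q}$. As $\bG$ is an algebra, \ref{F2} settles the boundary terms. Finally, Piola's identity gives $A:\nabla v=\Div(A^\top v)$, so that
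\[
\pt(A:\nabla v)=\Div(A^\top\pt v+\pt A^\top v).
\]
The matrix $\pt A$ is bilinear in $\I+\nabla\xi$ and $\pt\nabla\xi$, hence Lipschitz in $m$ with values in $L^q((0,1)\times\Of)$. Since $v$ is bounded and $\Div$ maps $L^q(\Of)$ to $W^{-1}_{q,\Gamma}(\Of)$, the claim follows.

\emph{Step 2: existence.} Let $\cL_0(m):{}_0\bW\to{}_0\bF$ be the restriction of $\cL(m)$. For $m=0$ we have $A=\I$, and $a,b$ do not depend on time. So $\cL_0(0)$ is an isomorphism, by Theorem \ref{thm:stokes} with $\mathsf AH=\nu(H+H^\top)$ and $\Sigma_0=\emptyset$, and by Proposition \ref{prop:heat}. For small $\delta$, the series
\begin{equation}\label{eq:neumann}
\cL_0(m)^{-1}=\sum_{j\ge0}\big[\cL_0(0)^{-1}\big(\cL_0(0)-\cL_0(m)\big)\big]^j\cL_0(0)^{-1}
\end{equation}
converges on $K_\delta$ and is Lipschitz in $m$. By \ref{F1} and extension from $\Gamma$, there is $w^*\in\bW$ with $w^*(0)=w^0$. At $t=0$ the coefficients are those of the initial data. So \eqref{eq:comp-f} and \eqref{eq:comp-c} say that $\cF(m)-\cL(m)w^*\in{}_0\bF$, and we may set
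\[
\cS(m)=w^*+\cL_0(m)^{-1}\big(\cF(m)-\cL(m)w^*\big).
\]

\emph{Step 3: causality.} Suppose that $w\in{}_0\bW$ and $\cL_0(0)w=0$ on $(0,t)$. The energy identity gives $v=0$ on $(0,t)$. Then $\nabla\pi_f=0$ and $\pi_f|_\Gamma=0$, so $\pi_f=0$ there, and $c=0$ there by Lemma \ref{lem:pos}. Thus $\cL_0(0)^{-1}$ preserves the property of vanishing on $(0,t)$. So does $\cL_0(m)$, and by \eqref{eq:neumann} so does $\cL_0(m)^{-1}$. Applying this to $\cL_0(m)(w-\cS(m))$ gives the last assertion.
\end{proof}

For $w\in\bW$ and $0\le t\le1$, define the history $\cI_tw=(\xi,\theta,r)$ of $w$ stopped at time $t$ by
\[
(\xi,\theta)(\tau)=\int_0^{\min(\tau,t)}(v,\alpha c_s)\dd\tau',\qquad r=\mathbf 1_{(0,t)}\,(\beta c_s+\alpha c_s^2).
\]
It depends only on the restriction of $w$ to $(0,t)$, and $\cI_0w=0$.

\begin{lemma}\label{lem:stop}
If $\norm{w}_{\bW},\norm{\tilde w}_{\bW}\le R$ and $0\le s\le t\le1$, then
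\[
\norm{\cI_tw-\cI_sw}_{\bK}\le C_R(t-s)^{1/q},\qquad\norm{\cI_tw-\cI_t\tilde w}_{\bK}\le C_R\,t^{1/q}\norm{w-\tilde w}_{\bW}.
\]
\end{lemma}

\begin{proof}
Let $f\in L^q(0,1;X)$ vanish outside an interval of length $l\le1$. Its primitive starting at $0$ has $C^{1/2}$ norm at most
\[
2\norm{f}_{L^2(0,1;X)}\le2\,l^{1/2-1/q}\norm{f}_{L^q(0,1;X)}\le2\,l^{1/q}\norm{f}_{L^q(0,1;X)}.
\]
This bounds the first part of the norm, with $l=t-s$ and $l=t$, respectively. The other two parts are $L^q$ norms, over a time interval of length $l$, of $\nabla v$ and $\beta c_s+\alpha c_s^2$, or of the corresponding differences. They are bounded by means of $\norm{\nabla v}_{L^\infty}+\norm{c_s}_{L^\infty}\le C\norm{w}_{\bW}$, applied to $w$, $\tilde w$ and $w-\tilde w$.
\end{proof}

\subsection{Nonlinear well-posedness}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
The map $\cS$ is Lipschitz on $K_\delta$, hence bounded. By Lemma \ref{lem:stop} there is $T_0\in(0,1]$ such that
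\begin{equation}\label{eq:contraction}
\cI_t\circ\cS:K_\delta\to K_{\delta/2}\quad\text{is a contraction for every }t\le T_0.
\end{equation}
The datum $c_*^0$ has not been used. By Proposition \ref{prop:wall}(a), $g^0$ and $u^0|_\Gamma$ determine $(u^0,\pi_s^0)$, and then \eqref{eq:comp-f} determines $\pi_f^0$ from $v^0$. So $T_0$ depends on the data only as stated. Let $0<T\le T_0$.

\textbf{Existence.} Let $m_T=(\xi,\theta,r)$ be the fixed point of $\cI_T\circ\cS$, and let $w=\cS(m_T)$. On $(0,T)$ we then have \eqref{eq:memory} and $r=\beta c_s+\alpha c_s^2$. Define $g,c_*$ by \eqref{eq:explicit}, and put $(u,\pi_s)=\Phi(\xi,\theta)$. By Section \ref{sec:lin}, the equations \eqref{eq:wall} and \eqref{eq:reduced} give \eqref{eq:system}. Since $(\xi,\theta)\in W^1_q(0,T;X)$, the chain rule yields \eqref{eq:extra} and $g,c_*\in W^1_q(0,T;W^1_q(\Os))$. In particular the solution lies in $Y_T$.

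\textbf{Uniqueness.} Take any solution in $Y_T$. Extend $w=(v,\pi_f,c)$ to an element of $\bW$ by even reflections in time, and define $\eta=(\xi,\theta)$ by \eqref{eq:memory}. Then \eqref{eq:explicit} holds on $[0,T]$. The function $z=(\nabla u,\pi_s)\in\bH_T(\Os)$ is continuous on $[0,T]\times\overline{\Os}$. So \eqref{eq:wall}, which holds for almost every time, holds at every point of any interval $[0,t]$, $t>0$, on which $|\nabla u|\le2\kappa$. In particular it holds at time $0$. Proposition \ref{prop:wall}(b) gives $\pi_s(0)=\pi_s^0$, and then \eqref{eq:interface} and \eqref{eq:comp-f} give $w(0)=w^0$.

The functions $\tau\mapsto\norm{z(\tau)}_{L^\infty}$ and $\tau\mapsto\norm{\cI_\tau w}_{\bK}$ are continuous, the second by Lemma \ref{lem:stop}. At $\tau=0$ the first is at most $\kappa$ and the second is $0$. Hence there is a largest $t\in(0,T]$ such that
\[
\norm{z(\tau)}_{L^\infty}\le2\kappa\quad\text{and}\quad\norm{\cI_\tau w}_{\bK}\le\delta\qquad\text{for all }\tau\le t.
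\]
By Proposition \ref{prop:wall}(a), we have $(u,\pi_s)=\Phi(\eta)$ on $[0,t]$ and $\norm{z(t)}_{L^\infty}\le\frac32\kappa$. Thus $w$ satisfies \eqref{eq:reduced} on $(0,t)$ with $m=\cI_tw$, and $w=\cS(m)$ there by Proposition \ref{prop:S}. It follows that $m=\cI_t\cS(m)$, so $\norm{m}_{\bK}\le\delta/2$ by \eqref{eq:contraction}. Both inequalities are therefore strict at time $t$, which forces $t=T$. Hence $m=m_T$, and the solution is the one constructed above.

\textbf{Positivity.} We have $g>0$ by \eqref{eq:small} and \eqref{eq:explicit}. The matrices $a_f,a_s$ are continuous and positive definite on the closed space-time cylinders. If $c^0\ge0$, Lemma \ref{lem:pos} with $d=\mathbf 1_{\Os}(\beta+\alpha c_s)$ gives $c\ge0$. Then $\theta\ge0$, and \eqref{eq:explicit} shows that $c_*\ge0$ if $c_*^0\ge0$.
\end{proof}

\appendix
\section{Necessity of the corrections}\label{sec:examples}
In both examples $g^0$ is a positive constant and all other data in \eqref{eq:data} vanish. Such data satisfy every hypothesis of \cite[Theorem 3.3]{AL}. Let $W$ be any energy that satisfies Assumption \ref{ass:W}.

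\begin{example}[Nonexistence without \eqref{eq:comp}]\label{ex:exist}
Let $g^0=\lambda\ne1$, as close to $1$ as we like, and suppose that there is a solution in $Y_T$. By continuity, $P_sn=0$ holds on $\Gs$ at $t=0$, that is,
\[
DW(\I/\lambda)\,n=\lambda\,\pi_s(0)\,n\qquad\text{on }\Gs.
\]
Every unit vector occurs as a normal of $\Gs$. So $DW(\I/\lambda)$ is a multiple of $\I$, whatever $\pi_s(0)$ is. The energy $W_1(F)=W(F)+(|Fe_1|^2-1)^2$ also satisfies Assumption \ref{ass:W}, and
\[
DW_1(\I/\lambda)-DW(\I/\lambda)=4\lambda^{-1}(\lambda^{-2}-1)\,e_1\otimes e_1
\]
is not a multiple of $\I$. Hence, for at least one of $W$ and $W_1$, there is no solution for any $T>0$.
\end{example}

\begin{example}[Nonuniqueness without a bound on $g^0-1$]\label{ex:unique}
Let $\psi\in C_c^\infty((0,2);[0,1])$ be equal to $1$ near $\frac34$, and put
\[
W_2(F)=\big(1-\psi(|F|^2)\big)W(F)+\psi(|F|^2)\max_{|F'|^2\le2}W(F').
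\]
Then $W_2$ is frame-indifferent, $W_2\ge W$, and $W_2=W$ near $SO(3)$. So $W_2$ satisfies Assumption \ref{ass:W}. It is constant near $\I/2$, so for $g^0=2$ the conditions \eqref{eq:comp} hold as well. As $\overline{\Of}\subset\Omega$, there is a smooth function $\varphi(x_1)$ that vanishes on $\overline{\Of}$ but not on all of $\Os$. Let
\[
u=t\,\varphi(x_1)\,e_2,\qquad g=2,
\]
and let all other unknowns be zero. The matrix $H=\nabla u$ satisfies $H^2=0$ and $\tr H=0$, so $F_s^{-\top}:\nabla u=\tr((\I-H)H)=0$. Given $T$, we also have $P_s=4DW_2(F_s/2)=0$ on $(0,T)$ if $\varphi'$ is small enough. All small multiples of $\varphi$ thus give solutions in $Y_T$ with the same data.
\end{example}

\end{document}
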